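\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{paralist}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oT}{\overline{T}}
\newcommand{\hp}{\hat p}
\newcommand{\eps}{\varepsilon}

\title{Control of storage from point forecasts:\\
  certainty equivalence under capacity and rate constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A store which trades in a market is usually controlled by solving a
  deterministic problem against a price forecast, and solving it again
  whenever the forecast is revised.  We determine what is lost by
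  using forecasts in place of a full stochastic model.  We consider
  any number of stores, with linear market impact, under an arbitrary
  integrable price process.  We modify the usual procedure by holding
  capacity in reserve and releasing it as each date approaches.  Our
  main result is that this policy, which uses only conditional mean
  prices, earns at least the optimal expected profit of the stochastic
  problem once capacities are multiplied by $1+2\log T$, where $T$ is
  the number of periods.  A second policy does the same in the
  presence of rate constraints, all constraints being enlarged by a
  factor of order $\log T$.  The logarithm is necessary for every
  policy based on forecasts, even for one store, while the unmodified
  procedure needs a factor of order at least $\sqrt T$.  We also give
  bounds for biased forecasts and for operation within the original
  constraints, and we show that, for one store, $T$ may be replaced by
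  the length of a decision horizon.  An example shows that the main
  result cannot extend to a spread between buying and selling prices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How much is lost when an energy store is run against a forecast of
prices, rather than against their full probability distribution?
Cruise, Flatley, Gibbens and Zachary~\cite{CFGZ} solve the
deterministic control problem for a store whose trading moves the
market.  For uncertain prices they recommend the common practice of
planning against expected costs, carrying out the first step of the
plan, and then planning again.  This is the \emph{rolling intrinsic}
policy.  They prove it optimal when the only uncertainty is a
martingale factor common to all future costs.  They expect it to be
nearly optimal more generally, provided that forecasts are good over a
short horizon.  Numerical studies often find it close to
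optimal~\cite{LMS,Sec}, though not always~\cite{WWQ}.

When costs are quadratic and there are no inequality constraints,
nothing is lost by planning against conditional means.  This is the
\emph{certainty equivalence} principle of Simon~\cite{Sim} and
Theil~\cite{The}.  A store, however, is defined by its inequality
constraints, and in their presence the principle fails.  The
guarantees known to us are of three kinds.  Some bound the loss in
terms of forecast errors~\cite{GWTCL,LHQLW}, and so say little when
prices are hard to predict.  Others give additive bounds under
structural assumptions such as independence~\cite{QCYR}.  The third
kind approximate the stochastic optimum under arbitrary
dependence~\cite{CCG,CG,ZJ}.  These require a simulator of the
conditional law of the future, and their bounds on running time are
exponential in a power of the inverse accuracy.

In the present paper we show that certainty equivalence survives the
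constraints, at the price of a logarithmic factor in the size of the
store.  Suppose that market impact is linear, so that costs are
quadratic.  At each time we solve the deterministic problem, but we
allow the plan to use less capacity at distant dates than at near
ones.  With total capacity $(1+2\log T)E$, this policy earns in
expectation at least as much as \emph{every} non-anticipating control
of a store of capacity~$E$.  The competing control may use the entire
law of the price process and unlimited computation.  Prices need only
be integrable, and the factor is the same for any number of stores.
Rate constraints may also be included, and the result then covers
price-taking stores as well.  We know of no earlier guarantee of this
kind.

We also show that the order of this factor is the best possible.  Thus
knowledge of the distribution of prices, beyond their conditional
means, is worth in the worst case a factor of order exactly $\log T$
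in capacity.  The rolling intrinsic policy needs a factor of order at
least $\sqrt T$.  On the other hand, for quadratic costs without rate
constraints, we confirm the expectation of~\cite{CFGZ} in its
conditional form.  The loss of that policy is bounded, on every sample
path, by its squared forecast errors within a decision horizon.

Several ingredients have precedents.  Tightening the constraints on
the distant part of a plan is standard in robust predictive
control~\cite{CRZ}, where it serves to maintain feasibility under
bounded disturbances.  Deterministic plans with buffers tuned by
simulation are advocated in~\cite{PG}.  Comparison with a competitor
which has fewer resources goes back to~\cite{ST}, and harmonic sums
arise in the online use of storage for peak shaving~\cite{BJL}.  Our
lower bound adapts the rising price sequences of one-way
trading~\cite{EFKT}, which here have to be hidden from the forecasts.

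In Section~\ref{sec:problem} we define the problem.
Section~\ref{sec:reserves} gives the policy and proves the main
result, and Section~\ref{sec:rates} treats rate constraints.  In
Section~\ref{sec:horizons} we localise the results in time.
Section~\ref{sec:necessity} gives the lower bounds, and
Section~\ref{sec:examples} two examples.

\section{Problem formulation}
\label{sec:problem}

Time is discrete and there are $d$ stores.  A \emph{path} is a
sequence $S=(S_0,\dots,S_T)$ of vectors of levels in $\R^d$.  The
initial level $S_0$ is given, and $x_t(S)=S_t-S_{t-1}$ is the amount
bought at time~$t$.  The cost of buying $x$ at time~$t$ is
\begin{equation}
  \label{eq:cost}
  C_t(x)=p_t\cdot x+\tfrac12\lambda_t|x|^2,
  \qquad |x|^2=x^{\top}\Lambda x .
\end{equation}
Here the $\lambda_t>0$ are deterministic and $\Lambda$ is a fixed
symmetric positive semidefinite matrix.  For one store this is the
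quadratic cost of \cite[Section~6]{CFGZ} with round-trip efficiency~1.
Several stores in a single market correspond to a matrix $\Lambda$ of
ones, and price-taking stores to $\Lambda=0$.

The price vectors $p_t$ are integrable and adapted to a filtration
$(\F_t)$, and are otherwise arbitrary.  We write $\E_t$ for
conditional expectation given $\F_t$.  Whatever remains in store at
the end is valued at an integrable, $\F_T$-measurable price $p_{T+1}$.
The total cost of a path is then
\begin{displaymath}
  G(S)=\sum_{t=1}^T C_t(x_t(S))-p_{T+1}\cdot S_T,
\end{displaymath}
and its \emph{profit} is $-G(S)$.  The stochastic problem is:
\begin{compactitem}
\item[$\mathbf{P}$:] choose an adapted path $S$ so as to minimise
  $\E\,G(S)$, subject to the capacity constraints $S_t\in K_t$ and the
  rate constraints $x_t(S)\in X$, for $1\le t\le T$.
\end{compactitem}
The sets $K_t$ are nonempty, compact and convex, and $X$ is closed,
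convex and contains~$0$.  For one store we usually have $K_t=[0,E]$.
A prescribed final level corresponds to $K_T$ being a single point.
An adapted path satisfying the constraints is \emph{feasible}, and $V$
denotes the infimum of $\E\,G$ over feasible paths.

When $X=\R^d$, three further features reduce to this model.
\begin{compactenum}[(a)]
\item Suppose that a fraction $1-\rho$ of the contents leaks away at
  each step.  A change of units, noted in~\cite{CFGZ}, removes the
  leakage.  It replaces $p_t$, $\lambda_t$, $K_t$ by $\rho^tp_t$,
  $\rho^{2t}\lambda_t$, $\rho^{-t}K_t$, and $p_{T+1}$ by
  $\rho^Tp_{T+1}$.
\item Suppose that there is an adapted, square-integrable inflow
  $w_t$, so that the amount bought is $x_t(S)-w_t$.  This replaces
  $p_t$ by $p_t-\lambda_t\Lambda w_t$ and adds a term which does not
  depend on~$S$.
\item Suppose that $C_t$ is multiplied by $\xi_t$, and $p_{T+1}$ by
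  $\xi_T$, where $(\xi_t)$ is a strictly positive martingale of mean
  one and the scaled prices are integrable.  The expected cost is then
  that of the unscaled problem under the measure with density~$\xi_T$.
  Planning against conditional means under that measure is the same as
  planning against expected cost functions.
\end{compactenum}
Taking the $p_t$ deterministic in (c) gives, for the
costs~\eqref{eq:cost}, the stochastic model of~\cite{CFGZ}.

At each time $t$ the operator has $\F_t$-measurable \emph{forecasts}
$\hp_{t,u}$ for $t\le u\le T+1$, with $\hp_{t,t}=p_t$.  Their
\emph{bias} is
\begin{displaymath}
  \eps_{t,u}=\hp_{t,u}-\E_tp_u .
\end{displaymath}
The forecasts are \emph{unbiased} if this always vanishes.  Unbiased
forecasts may of course be very far from the realised prices.  A
policy is \emph{forecast-based} if it chooses $S_t$ as a measurable
function of the forecasts issued up to time~$t$, and possibly of an
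independent random seed.  Such a policy knows the deterministic data
of the problem but not the law of the prices.

Sums of sets are Minkowski sums, and $K-K$ is the set of differences
of points of $K$.  Logarithms are natural unless a base is shown, and
$H_n=1+\frac12+\dots+\frac1n$.

\section{Re-optimisation with reserves}
\label{sec:reserves}

In this section there are no rate constraints, so that $X=\R^d$.
Define
\begin{displaymath}
  h_{t,u}=\lambda_t\sum_{v=t}^u\frac1{\lambda_v},
  \qquad t-1\le u\le T .
\end{displaymath}
Thus $h_{t,t-1}=0$ and $h_{t,t}=1$, and $h_{t,u}=u-t+1$ when
$\lambda_t$ is constant.

\paragraph{Algorithm.}
Choose compact convex sets $D_{t,u}$ containing $0$, for
$1\le t<u\le T$.  We call these the \emph{reserves}.  Define
\begin{equation}
  \label{eq:release}
  Z_{1,u}=K_u,\qquad Z_{t+1,u}=Z_{t,u}+h_{t,u}^{-1}D_{t,u},\qquad t<u .
\end{equation}
At each time $t$ solve the deterministic problem
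\begin{compactitem}
\item[$\mathbf{P}_t$:] with $z_{t-1}=S_{t-1}$, choose
  $z_u\in Z_{t,u}$, $t\le u\le T$, so as to minimise
  \begin{displaymath}
    \sum_{u=t}^T\left[\hp_{t,u}\cdot x_u(z)
      +\tfrac12\lambda_u|x_u(z)|^2\right]-\hp_{t,T+1}\cdot z_T ,
  \end{displaymath}
\end{compactitem}
and set $S_t=z_t$.  If there are several solutions, take that of least
Euclidean norm.

The policy is forecast-based.  For one store, $\mathbf{P}_t$ is the
problem of~\cite{CFGZ} with bounds which depend on the date.  When
every $D_{t,u}=\{0\}$ we have the rolling intrinsic policy.

\medskip

The analysis rests on a comparison over a single step.  An
\emph{adjustment} at time~$t$ is a bounded $\F_t$-measurable path $g$
with $g_u=0$ for $u<t$.  By convention $g_{T+1}=0$, so that
$x_{T+1}(g)=-g_T$.  We write $hg$ for the adjustment $(h_{t,u}g_u)$.
Put
\begin{displaymath}
  Q_t(a,b)=\sum_{u=t}^T\lambda_u\,x_u(a)^{\top}\Lambda\,x_u(b),
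  \qquad
  L_t(z;g)=\sum_{u=t}^{T+1}\hp_{t,u}\cdot x_u(g)+Q_t(z,g).
\end{displaymath}
Then $L_t(z;g)$ is the derivative of the objective of $\mathbf{P}_t$
at $z$ in the direction $g$.  Define also
\begin{displaymath}
  \beta_{t,u}=\lambda_u(h_{t,u}+h_{t,u-1}-1)\quad(t<u\le T),
  \qquad \beta_{t,T+1}=\lambda_t ,
\end{displaymath}
and
\begin{equation}
  \label{eq:bias}
  B_t=\sum_{u=t+1}^{T+1}\frac{|\eps_{t,u}|_*^2}{2\beta_{t,u}},
  \qquad
  |\eps|_*^2=\sup_x\,\{2\eps\cdot x-|x|^2\}.
\end{equation}
For unbiased forecasts $B_t=0$.  If $\Lambda$ is invertible then
$|\eps|_*^2=\eps^{\top}\Lambda^{-1}\eps$.  If $\lambda_t=\lambda$ is
constant then $\beta_{t,u}=2\lambda(u-t)$ for $t<u\le T$.

\begin{lemma}
  \label{lem:step}
  Let $g$ be an adjustment at time $t$.
  \begin{compactenum}[(i)]
  \item We have
    \begin{equation}
      \label{eq:hardy}
      Q_t(hg,g)-\tfrac12Q_t(g,g)
      =\tfrac12\sum_{u=t+1}^{T+1}\beta_{t,u}|x_u(g)|^2 .
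    \end{equation}
  \item Let $Y$ be a bounded random path such that
    $L_t(\E_tY+hg;\,g)\le0$.  Then
    \begin{displaymath}
      \E_t\left[G(Y+g)-G(Y)\right]\le B_t .
    \end{displaymath}
    The term of $B_t$ with index $u$ may be omitted on the event that
    $x_u(g)=0$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Write $h_u$ for $h_{t,u}$.  For $t\le u\le T$,
  \begin{displaymath}
    x_u(hg)=\frac{h_u+h_{u-1}}2\,(g_u-g_{u-1})
    +\frac{h_u-h_{u-1}}2\,(g_u+g_{u-1}).
  \end{displaymath}
  Since $\lambda_u(h_u-h_{u-1})=\lambda_t$, it follows that
  \begin{displaymath}
    \lambda_u\,x_u(hg)^{\top}\Lambda\,x_u(g)
    =\frac{\lambda_u(h_u+h_{u-1})}2\,|x_u(g)|^2
    +\frac{\lambda_t}2\left(|g_u|^2-|g_{u-1}|^2\right).
  \end{displaymath}
  Sum over $u$ and subtract $\frac12Q_t(g,g)$.  The last terms
  telescope to $\frac12\lambda_t|g_T|^2$, and the remaining term with
  $u=t$ vanishes because $h_t+h_{t-1}=1$.  This proves (i).

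  The function $G$ is quadratic and $g$ is $\F_t$-measurable.  Hence,
  using (i) and $\eps_{t,t}=0$,
  \begin{align*}
    \E_t\left[G(Y+g)-G(Y)\right]
    &=\sum_{u=t}^{T+1}\E_tp_u\cdot x_u(g)+Q_t(\E_tY,g)+\tfrac12Q_t(g,g)\\
    &=L_t(\E_tY+hg;\,g)
      -\sum_{u=t+1}^{T+1}\left[\eps_{t,u}\cdot x_u(g)
      +\tfrac12\beta_{t,u}|x_u(g)|^2\right].
  \end{align*}
  Taking $x=-\beta_{t,u}x_u(g)$ in the definition of $|\cdot|_*$ shows
  that the term with index $u$ contributes at most
  $|\eps_{t,u}|_*^2/(2\beta_{t,u})$.  This proves (ii).
\end{proof}

The identity~\eqref{eq:hardy} is of the ground state type familiar
from proofs of Hardy's inequality.

Say that a feasible path $S^*$ is \emph{covered} by the reserves if,
almost surely,
\begin{equation}
  \label{eq:covered}
  S^*_u-\E_tS^*_u\in D_{t,u},\qquad 1\le t<u\le T .
\end{equation}
Thus $D_{t,u}$ bounds what is still unknown at time $t$ about the
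level of $S^*$ at time $u$.

\begin{theorem}
  \label{thm:main}
  The path $S$ given by the algorithm satisfies $S_u\in Z_{u,u}$ for
  $1\le u\le T$.  For every feasible path $S^*$ covered by the
  reserves,
  \begin{displaymath}
    \E\,G(S)\le\E\,G(S^*)+\E\sum_{t=1}^TB_t .
  \end{displaymath}
\end{theorem}

\begin{proof}
  The first statement holds by construction.  For the second we deform
  $S^*$ into $S$ in $T$ steps.  We construct bounded random paths
  $Y^1=S^*,Y^2,\dots,Y^{T+1}$ such that
  \begin{compactenum}[(i)]
  \item $Y^t_u=S_u$ for $u<t$,
  \item $Y^t_u-S^*_u$ is $\F_t$-measurable for $u\ge t$,
  \item $Y^t_u\in Z_{t,u}$ for $u\ge t$.
  \end{compactenum}
  These conditions hold for $t=1$.  Suppose that they hold for some
  $t\le T$.  Let $z$ be the solution of $\mathbf{P}_t$ and let
  $\zeta=\E_tY^t$.  By (i), (iii) and convexity, $\zeta$ satisfies the
  constraints of $\mathbf{P}_t$.  Define an adjustment at time $t$ by
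  \begin{equation}
    \label{eq:g}
    g_u=h_{t,u}^{-1}(z_u-\zeta_u),\qquad t\le u\le T,
  \end{equation}
  and put $Y^{t+1}=Y^t+g$.

  Condition (ii) clearly persists.  By (ii), $Y^t_t$ is
  $\F_t$-measurable and so equals $\zeta_t$.  Since $h_{t,t}=1$ we
  have $Y^{t+1}_t=z_t=S_t$, which gives (i).  For $u>t$ write
  $\theta=h_{t,u}^{-1}\in(0,1]$.  By (ii),
  $Y^t_u-\zeta_u=S^*_u-\E_tS^*_u$, and this lies in $D_{t,u}$.  Hence
  \begin{displaymath}
    Y^{t+1}_u=(1-\theta)Y^t_u+\theta z_u+\theta(Y^t_u-\zeta_u)
    \in Z_{t,u}+\theta D_{t,u}=Z_{t+1,u},
  \end{displaymath}
  which gives (iii).

  Each $z_u-g_u$ is a convex combination of $z_u$ and $\zeta_u$, and
  so $z-g$ also satisfies the constraints of $\mathbf{P}_t$.  The
  optimality of $z$ therefore gives $L_t(z;g)\le0$.  Further,
  $z=\zeta+hg$ at all times from $t-1$ onwards.  Lemma~\ref{lem:step}
  now shows that $\E\,G(Y^{t+1})\le\E\,G(Y^t)+\E B_t$.  Since
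  $Y^{T+1}=S$, the result follows on summing over $t$.
\end{proof}

\begin{remark}
  The paths $Y^t$ depend on $S^*$ and are never computed.  With no
  reserves, the covered paths are those fixed at time~$1$.  For
  unbiased forecasts the theorem then reduces to the familiar fact
  that re-optimisation does no worse than the initial plan
  (see~\cite{Sec}).
\end{remark}

Our main result follows on taking reserves which cover every feasible
path.  The second part of the next theorem applies when no additional
capacity is available.

\begin{theorem}
  \label{thm:dimension}
  Suppose that the forecasts are unbiased.
  \begin{compactenum}[(i)]
  \item With $D_{t,u}=K_u-K_u$, the algorithm satisfies
    $\E\,G(S)\le V$ and
    \begin{displaymath}
      S_u\in K_u+\sigma_u(K_u-K_u),
      \qquad
      \sigma_u=\log\Bigl(\lambda_u\sum_{v=1}^u\frac1{\lambda_v}\Bigr).
    \end{displaymath}
    In particular, if $\lambda_t$ is constant and $K_u$ is centrally
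    symmetric, then $S_u$ lies in $K_u$ dilated about its centre by
    the factor $1+2\log u$.
  \item Suppose that $\lambda_t$ is constant, that $S_0=0$, and that
    $K_u=-K_u$ for all $u$.  Given
    $\delta_1,\dots,\delta_{T-1}\ge0$, put
    \begin{displaymath}
      \kappa=1+\sum_{\ell=1}^{T-1}\frac{\delta_\ell}{\ell+1}.
    \end{displaymath}
    Run the algorithm with $K_u/\kappa$ in place of $K_u$ and with
    $D_{t,u}=\delta_{u-t}K_u/\kappa$.  Then $S$ is feasible for
    $\mathbf{P}$, and
    \begin{displaymath}
      \E\,G(S)\le\E\,G(S^*/\kappa)\le\kappa^{-1}\,\E\,G(S^*)
    \end{displaymath}
    for every feasible $S^*$ such that
    $S^*_u-\E_tS^*_u\in\delta_{u-t}K_u$ whenever $t<u$.  In
    particular, the choice $\delta_\ell=2$ earns at least a fraction
    $1/(1+2\log T)$ of the optimal expected profit.
  \end{compactenum}
\end{theorem}

\begin{proof}
  If $S^*$ is feasible then both $S^*_u$ and $\E_tS^*_u$ lie in $K_u$.
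  So in (i) every feasible path is covered, and Theorem~\ref{thm:main}
  gives $\E\,G(S)\le V$.  Fix $u$ and write
  $r_t=\sum_{v=t}^u\lambda_v^{-1}$.  For $t<u$ we have
  $h_{t,u}^{-1}=1-r_{t+1}/r_t\le\log(r_t/r_{t+1})$.  Hence
  $\sum_{t<u}h_{t,u}^{-1}\le\log(r_1/r_u)=\sigma_u$, and the bound on
  $S_u$ follows from~\eqref{eq:release}.

  In (ii), \eqref{eq:release} gives $Z_{u,u}\subset K_u$.  The path
  $S^*/\kappa$ is feasible for the reduced capacities and is covered,
  which gives the first inequality.  The second holds because $G$ is
  convex and $G(0)=0$.  Finally, when $\delta_\ell=2$ every feasible
  path qualifies, and $\kappa=2H_T-1\le1+2\log T$.
\end{proof}

Thus a single store with levels in $[-E\log T,\,E+E\log T]$, run from
forecasts alone, earns at least as much as an optimally controlled
store with levels in $[0,E]$.  The two have the same initial level,
and the same final level if that is prescribed.

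Part (ii) shows that the reserve need only reflect the uncertainty in
the optimal control.  If the optimal level is predictable to within a
small fraction of the capacity, then the $\delta_\ell$ may be taken
small and the policy is nearly optimal with no additional capacity.

\begin{remark}
  With leakage and constant market impact, the reduction (a) of
  Section~\ref{sec:problem} gives $\sigma_u\le-\log(1-\rho^2)$.  The
  factor in (i) is then bounded independently of $T$.
\end{remark}

\section{Rate constraints}
\label{sec:rates}

The proof of Theorem~\ref{thm:main} takes convex combinations of two
plans with weights which vary with the date.  This preserves
constraints on levels, but not constraints on rates.  To include the
latter we constrain the \emph{revisions} of the plan, rather than the
plan itself.

Throughout this section $\lambda_t$ is constant and $X$ is compact.
We measure levels so that $S_0=0$, and suppose that $0\in K_u$ for all
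$u$, i.e.\ that it is feasible to do nothing.  Write $R=X-X$.  Let
$\Gamma_t$ be the set of paths $\gamma$ such that $\gamma_u=0$ for
$u<t$ and
\begin{equation}
  \label{eq:Gamma}
  \gamma_u\in\frac{K_u-K_u}{u-t+1}\quad(u\ge t),\qquad
  x_t(\gamma)\in H_tR,\qquad
  x_u(\gamma)\in\frac{3R}{u-t+1}\quad(u>t).
\end{equation}

\paragraph{Algorithm.}
Start with the plan $y^1=0$.  At time $t$ find $\gamma^t\in\Gamma_t$
such that
\begin{equation}
  \label{eq:vi}
  L_t(y^t+h\gamma^t;\,\gamma'-\gamma^t)\ge0
  \qquad\text{for all }\gamma'\in\Gamma_t .
\end{equation}
Put $y^{t+1}=y^t+\gamma^t$ and $S_t=y^{t+1}_t$.

The condition~\eqref{eq:vi} is a variational inequality.  For any
continuous map $M$ from a nonempty compact convex set
$\Gamma\subset\R^n$ to $\R^n$, there is a $\gamma\in\Gamma$ such that
$M(\gamma)\cdot(\gamma'-\gamma)\ge0$ for all
$\gamma'\in\Gamma$~\cite{HS}.  So a solution exists.  Here the map is
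affine, and it is monotone because $Q_t(h\gamma,\gamma)\ge0$
by~\eqref{eq:hardy}.  The solutions therefore form a compact convex
set, and we again take the one of least Euclidean norm.  The policy is
forecast-based.

\begin{theorem}
  \label{thm:rates}
  The path $S$ given by this algorithm satisfies
  \begin{displaymath}
    \E\,G(S)\le V+\E\sum_{t=1}^TB_t,
    \qquad
    S_u\in H_u(K_u-K_u),
    \qquad
    x_u(S)\in4H_u(X-X).
  \end{displaymath}
\end{theorem}

\begin{proof}
  We have $S=y^{T+1}=\sum_t\gamma^t$.  Summing~\eqref{eq:Gamma} over
  $t\le u$ gives $S_u\in H_u(K_u-K_u)$ and
  $x_u(S)\in(H_u+3(H_u-1))R\subset4H_uR$.

  Now let $S^*$ be feasible.  Define paths $W^t$, and adjustments
  $\pi^t$ at time $t$, by
  \begin{displaymath}
    W^1=S^*,\qquad
    \pi^t_u=\frac{\E_tW^t_u}{u-t+1}\quad(u\ge t),\qquad
    W^{t+1}=W^t-\pi^t .
  \end{displaymath}
  Since $W^t_t$ is $\F_t$-measurable, $W^{t+1}_t=0$.  Hence $W^t_u=0$
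  for $u<t$, and $\E_tW^t=h\pi^t$.  We show below that
  \begin{equation}
    \label{eq:claim}
    \pi^t\in\Gamma_t\quad\text{almost surely.}
  \end{equation}
  Granting this, put $Y^t=y^t+W^t$, so that $Y^1=S^*$ and $Y^{T+1}=S$.
  Then $Y^{t+1}=Y^t+g$, where $g=\gamma^t-\pi^t$, and
  $\E_tY^t+hg=y^t+h\gamma^t$.  Taking $\gamma'=\pi^t$ in~\eqref{eq:vi}
  gives $L_t(\E_tY^t+hg;\,g)\le0$.  By Lemma~\ref{lem:step},
  $\E\,G(Y^{t+1})\le\E\,G(Y^t)+\E B_t$.  The result follows on summing
  over $t$ and taking the infimum over $S^*$.

  It remains to prove~\eqref{eq:claim}.  Let $M^s=\E_sS^*$ for
  $s\ge1$, and $M^s=0$ for integers $s\le0$.  By convexity, each $M^s$
  satisfies the capacity and rate constraints of $\mathbf{P}$.  For
  $u\ge t$,
  \begin{displaymath}
    (u-t+1)\pi^t_u=M^t_u-\sum_{r=1}^{t-1}\pi^r_u .
  \end{displaymath}
  Subtracting the same equation for $t-1$, and setting $\pi^0=0$, we
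  obtain
  \begin{displaymath}
    \pi^t_u=\pi^{t-1}_u+\frac{M^t_u-M^{t-1}_u}{u-t+1}.
  \end{displaymath}
  Since $\sum_{i\ge j}1/(i(i+1))=1/j$, the solution of this recursion
  is
  \begin{equation}
    \label{eq:pi}
    \pi^t_u=\sum_{s=-\infty}^{t-1}\frac{N^s_u}{(u-s)(u-s+1)},
    \qquad N^s=M^t-M^s .
  \end{equation}
  The weights in~\eqref{eq:pi} sum to $1/(u-t+1)$ and
  $N^s_u\in K_u-K_u$.  This gives the first condition
  of~\eqref{eq:Gamma}.

  Every increment of $N^s$ lies in $R$, which is convex and symmetric.
  Also $N^s$ vanishes at time $\max(s,0)$, since $S^*$ is adapted and
  $S^*_0=0$.  Hence
  \begin{equation}
    \label{eq:N}
    N^s_v\in\min(v-s,\,v)\,R,\qquad v\ge t .
  \end{equation}
  Taking $u=t$ and $i=t-s$ in~\eqref{eq:pi} now gives
  \begin{displaymath}
    x_t(\pi^t)=\pi^t_t\in\sum_{i\ge1}\frac{\min(i,t)}{i(i+1)}\,R=H_tR,
  \end{displaymath}
  which is the second condition.  Finally, for $u>t$ and $i=u-s\ge2$,
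  the contribution of the index $s$ to $x_u(\pi^t)$ is
  \begin{displaymath}
    \frac{N^s_u}{i(i+1)}-\frac{N^s_{u-1}}{(i-1)i}
    =\frac{x_u(N^s)}{i(i+1)}-\frac{2N^s_{u-1}}{(i-1)i(i+1)} .
  \end{displaymath}
  By~\eqref{eq:N} this lies in $3R/(i(i+1))$.  Summing over
  $i\ge u-t+1$ gives the third condition.
\end{proof}

Suppose that $K_u=-K_u$ and $X=-X$, and that the forecasts are
unbiased.  Then the optimum of $\mathbf{P}$ is matched with capacities
multiplied by $2H_T$ and rate constraints by $8H_T$.  Alternatively we
may run the algorithm with all the constraint sets divided by $8H_T$.
As in Theorem~\ref{thm:dimension}(ii), the result is feasible for
$\mathbf{P}$ and earns at least a fraction $1/(8H_T)$ of the optimal
expected profit.  The set $X$ need not be a product, and so may
include limits on the flows in a network joining the stores.

\section{Time horizons}
\label{sec:horizons}

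A main theme of~\cite{CFGZ} is that the current decision for a single
store depends only on costs up to a horizon which is often short.  The
reserves have a similar property.  Let $d=1$, $\Lambda=1$ and $X=\R$,
so that each $Z_{t,u}$ is an interval.

Having solved $\mathbf{P}_t$, let $\oT_t$ be the first date by which
the plan $z$ has met both of its bounds.  That is, $\oT_t$ is the
least $u$ such that $z_v=\min Z_{t,v}$ and $z_w=\max Z_{t,w}$ for some
$v,w\in[t,u]$.  If there is no such date, put $\oT_t=T+1$.  (This is
analogous to the horizon of~\cite{CFGZ}, but not identical to it.)
Modify the algorithm of Section~\ref{sec:reserves} by
applying~\eqref{eq:release} only for $u<\oT_t$, and setting
$Z_{t+1,u}=Z_{t,u}$ otherwise.  The intervals $Z_{t,u}$ are now
random, and are known at time~$t$.

\begin{theorem}
  \label{thm:horizon}
  For the modified algorithm, and for every feasible path $S^*$
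  covered by the reserves,
  \begin{displaymath}
    \E\,G(S)\le\E\,G(S^*)
    +\E\sum_{t=1}^T\sum_{u=t+1}^{\oT_t}\frac{\eps_{t,u}^2}{2\beta_{t,u}} .
  \end{displaymath}
\end{theorem}

\begin{proof}
  We follow the proof of Theorem~\ref{thm:main}, changing only the
  choice of $g$.  Put $e=z-\zeta$.  Let $n$ be the first date $u\ge t$
  with $e_te_u\le0$, and let $n=T+1$ if there is none.  We have
  $e_v\le0$ wherever $z_v$ is at its lower bound, and $e_w\ge0$
  wherever $z_w$ is at its upper bound.  Hence $n\le\oT_t$.  Define
  $g_u$ by~\eqref{eq:g} for $t\le u<n$, and put $g_u=0$ for $u\ge n$.

  We still have $g_t=e_t$, since $n=t$ only if $e_t=0$.  Also $g$
  vanishes at every date after $t$ for which no reserve is released.
  So conditions (i)--(iii) persist as before.  Again $z-g$ satisfies
  the constraints of $\mathbf{P}_t$, and so $L_t(z;g)\le0$.

  The path $\zeta+hg$ agrees with $z$ before $n$, and $x_u(g)=0$ for
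  $u>n$.  If $n=t$ or $n=T+1$, it follows that
  $L_t(\zeta+hg;\,g)=L_t(z;g)$.  Otherwise
  \begin{displaymath}
    L_t(\zeta+hg;\,g)=L_t(z;g)+\lambda_ne_ng_{n-1},
  \end{displaymath}
  and $e_ng_{n-1}\le0$ by the definition of $n$.  In either case
  Lemma~\ref{lem:step} applies, and the terms with $u>n$ may be
  omitted.
\end{proof}

There are two consequences, which we state for constant
$\lambda_t=\lambda$.  First take $D_{t,u}=K_u-K_u$ and unbiased
forecasts.  Then $\E\,G(S)\le V$ as before.  On any sample path along
which $\oT_t-t\le\ell$ for all $t$, the reserve released for each date
is at most $(H_\ell-1)(K_u-K_u)$.  Thus the capacity used is at most
$1+2\log\ell$ times the original, however large $T$ may be.

Second, take no reserves, so that we have the rolling intrinsic
policy, and suppose that the final level is prescribed.  Fix a sample
path, and apply the theorem to the deterministic problem having the
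realised prices and the realised forecasts.  Every feasible path of
that problem is covered.  Writing $G^{\mathrm{pf}}$ for the least cost
attainable with perfect foresight, we obtain
\begin{equation}
  \label{eq:pathwise}
  G(S)-G^{\mathrm{pf}}\le\frac1{4\lambda}\sum_{t=1}^T
  \sum_{u=t+1}^{\oT_t}\frac{(\hp_{t,u}-p_u)^2}{u-t}.
\end{equation}
For this model, \eqref{eq:pathwise} is a precise form of the
expectation expressed in \cite[Section~7]{CFGZ}.  Errors beyond the
horizon cost nothing, and errors within it count in inverse proportion
to their lead time.

\section{Necessity of the additional capacity}
\label{sec:necessity}

Throughout this section there is one store, with $\lambda_t=\Lambda=1$,
$K_t=[-1,1]$, $S_0=0$ and $p_{T+1}=0$, and the forecasts are unbiased.
The optimum is that of $\mathbf{P}$, with either $X=\R$ or $X=[-1,1]$.
The policies to be compared with it may use all levels in
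$[-\kappa,\kappa]$, and have no rate constraints.

\begin{theorem}
  \label{thm:lower}
  Suppose that a forecast-based policy keeps $|S_t|\le\kappa$.
  Suppose also that, for every price process with finitely many
  outcomes, it earns at least a fraction $\alpha>0$ of the optimal
  expected profit.  Then, for all integers $m\ge1$ and $r\ge2$ with
  $(2r)^m\le T$,
  \begin{equation}
    \label{eq:lower}
    \kappa\ge\frac{m+1}4\left(\alpha-\frac2{r-1}\right).
  \end{equation}
  In particular, if $\alpha=1$ and $T\ge10$ then
  $\kappa\ge\frac18\log_{10}T$, while if $\kappa=1$ then
  $\alpha=O(\log\log T/\log T)$.
\end{theorem}

\begin{proof}
  Take $m$ consecutive stages, stage $j$ having length
  $n_j=(2r)^{m-j}$.  Their total length is at most $T$.  For
  $1\le i\le m$ define a price process $\mathcal M_i$ as follows.
  Stage $1$ is \emph{active}.  If $j<i$ and stage $j$ is active, then
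  stage $j+1$ is active with probability $1/r$.  No other stage is
  active.  The price is $1/n_j$ throughout an active stage $j$.  It is
  $-1/((r-1)n_j)$ throughout stage $j$ if $j\le i$ and this is the
  first inactive stage.  At all other times it is $0$.  The filtration
  is that generated by the prices.

  During an active stage, the conditional mean of the price in every
  later stage is zero.  Hence, on the event that stage $j$ is active,
  the forecasts issued up to the end of that stage are the same for
  all the processes $\mathcal M_i$ with $i\ge j$.  Let $a_j$ be the
  expected net amount sold by the policy in stage $j$, given that this
  stage is active.  Then $a_j$ does not depend on $i\ge j$, and it is
  unchanged by conditioning on the activity of later stages.
  Considering $\mathcal M_m$, given that all stages are active, we
  obtain
  \begin{equation}
    \label{eq:budget}
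    a_1+\dots+a_m\le\kappa .
  \end{equation}

  Put $w_j=r^{1-j}/n_j$, so that $w_{j+1}=2w_j$.  Under $\mathcal M_i$
  it is feasible to wait for stage~$i$ and, if it is active, to sell
  one unit evenly over it.  This earns $w_i/2$ in expectation.

  Now consider the policy.  Its expected profit from stage $j$ on the
  event that the stage is active is at most $w_ja_j$.  No trade at a
  price $p$ earns more than $p^2/2$.  For $2\le j\le i$, stage $j$ is
  the first inactive stage with probability $r^{1-j}(r-1)$, and so the
  expected profit from the negative prices in that stage is at most
  $w_j/(2(r-1))$.  Nothing is earned at other times.  Since
  $\sum_{j\le i}w_j\le2w_i$, the hypothesis gives
  \begin{displaymath}
    \frac{\alpha w_i}2\le\sum_{j\le i}w_ja_j+\frac{w_i}{r-1}.
  \end{displaymath}
  Thus $s_i:=\sum_{j\le i}2^{j-i}a_j\ge\alpha/2-1/(r-1)$ for each $i$.
  As $a_i=s_i-s_{i-1}/2$, where $s_0=0$, we have
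  $a_1+\dots+a_m=s_m+\frac12\sum_{i<m}s_i$.  Together
  with~\eqref{eq:budget} this gives~\eqref{eq:lower}.

  For $\alpha=1$ take $r=5$ and $m=\lfloor\log_{10}T\rfloor$.  For
  $\kappa=1$ take $r=m+2$ and $m$ as large as possible.  Then
  $\alpha\le6/(m+1)$, and $m$ is of order $\log T/\log\log T$.
\end{proof}

Without reserves the position is much worse.

\begin{theorem}
  \label{thm:rolling}
  Let $T\ge2$, and let the rolling intrinsic policy be run with levels
  in $[-\kappa,\kappa]$.
  \begin{compactenum}[(i)]
  \item If $1\le\kappa\le\sqrt{T-1}$, there is a price process with    two outcomes for which it earns less than the optimal expected
    profit.
  \item If $\kappa=1$, there is such a process for which it earns at
    most a fraction $4/\sqrt{T-1}$ of the optimal expected profit.
  \end{compactenum}
\end{theorem}

\begin{proof}
  Put $n=T-1$ and let $p_t=\kappa/n$ for $t\le n$.  Let $p_T$ be
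  revealed at time $T$, and equal $A>0$ with probability $q$ and $-c$
  otherwise, where $0<c\le1$ and $qA=(1-q)c$.

  Up to time $n$ the unconstrained optimal plan is to sell $\kappa/n$
  at each time before $T$ and nothing at time $T$.  This plan respects
  the bounds, and so the policy follows it.  It earns $\kappa^2/(2n)$
  and reaches the level $-\kappa$, from which it cannot sell.  Its
  expected profit is therefore at most
  \begin{displaymath}
    \kappa^2/(2n)+(1-q)c^2/2 .
  \end{displaymath}
  A feasible alternative is to wait until time $T$, and then to sell
  one unit if $p_T=A$ and to buy $c$ otherwise.  Its expected profit
  is
  \begin{displaymath}
    q(A-\tfrac12)+(1-q)c^2/2 .
  \end{displaymath}
  For (i) take $A=3$, $c=1$ and $q=1/4$.  Then
  $q(A-\frac12)=\frac58>\kappa^2/(2n)$.  For (ii) take $A=1$,
  $c=n^{-1/2}$ and $q=c/(1+c)$.  The policy then earns at most $c^2$,
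  and the alternative at least $c/4$.
\end{proof}

\section{Examples}
\label{sec:examples}

Our first example shows that reserves help even for the simplest
random prices.  The second shows that the form of the cost functions
matters.

\begin{example}
  \emph{Independent prices.}  Take one store with
  $\lambda_t=\Lambda=1$, $X=\R$, $S_0=0$, $p_{T+1}=0$ and
  $K_t=[-b,b]$, where $b$ is a large integer.  Let the prices be
  independent and equal to $\pm1$ with equal probabilities, so that
  every forecast of a future price is $0$.  An unconstrained store
  earns $T/2$.  The expected profit of a path $S$ falls short of this
  by $\frac12\E\sum_t(x_t(S)+p_t)^2$.

  Under the rolling intrinsic policy the level is a simple random walk
  which is blocked at $\pm b$.  Each blocked step costs $\frac12$.
  Since $\E(S_t^2-S_{t-1}^2)$ equals $1$ minus $2b+1$ times the
  probability of blocking at time $t$, the shortfall is at least
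  $(T-b^2)/(4b+2)$.

  The policy of Theorem~\ref{thm:dimension}(ii), with $\delta_\ell=2$,
  stays in the same store.  It does at least as well as any adapted
  path confined to $[-a,a]$, where $a=b/(2H_T-1)$.  Suppose that
  $a>1$, and put $m=a^2/(2\log a)$, so that $m>2$.  Let $U_0=0$ and
  $U_t=(1-1/m)(U_{t-1}-p_t)$.  Then
  \begin{displaymath}
    x_t(U)+p_t=-\frac{U_t}{m-1},
    \qquad |U_t|\le m-1,
    \qquad \E U_t^2\le\frac{(m-1)^2}{2m-1}\le\frac m2 ,
  \end{displaymath}
  and, by Hoeffding's inequality, $|U_t|>a$ with probability at most
  $2e^{-a^2/m}=2/a^2$.  Truncate $U$ to $[-a,a]$.  A step affected by
  the truncation has size at most $2$, and so costs at most $9/2$.
  Hence the shortfall per period is at most
  $1/(2m)+18/a^2=(\log a+18)/a^2$.

  For $T=b^3$, the loss per period is therefore at least of order
  $1/b$ without reserves, and is $O(b^{-2}\log^3b)$ with them.
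\end{example}

\begin{example}
  \label{ex:spread}
  \emph{A spread between buying and selling prices.}  Take one store
  with cost functions $p_tx+\frac12x^2+|x|$.  Let $T=3$, let
  $K_1=K_2=[-1,1]$, and require $S_0=S_3=0$.  Let $p_1=0$ and
  $p_2=\frac32$.  In a first model $p_3=\frac32$.  In a second, $p_3$
  is $0$ or $3$ with equal probabilities, and is revealed at time $2$.

  In the first model any trading at all loses money, since the prices
  differ by less than the cost $2$ of a round trip.  So a
  forecast-based policy which matches the optimum does not trade at
  time~$1$.  The forecasts at time~$1$ are the same in the second
  model, and so it does not trade then in that model either.  As
  $|p_3-p_2|<2$, it can earn nothing afterwards.

  In the second model, however, one may buy $s$ at time $1$, and sell
  it at time $3$ if $p_3=3$ and at time $2$ otherwise.  The expected
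  profit is $s/4-s^2$, which is positive for $s=1/8$.  Thus no amount
  of additional capacity enables a forecast-based policy to match the
  optimum in both models.
\end{example}

\section{Commentary and conclusions}
\label{sec:conclusions}

For stores with linear market impact, conditional mean prices contain
all the information needed for optimal control, up to a logarithmic
factor in the size of the store.  The order of this factor cannot be
improved.  When only capacities bind, the optimal order is attained by
the usual rolling computation, with no change except to the bounds on
the planned levels.  With constant impact, the rule is that the
fraction $1/(\ell+1)$ of the reserve for a date is released when that
date is $\ell$ periods away.  Neither the rule nor its guarantee
depends on the number of stores or on the law of the prices.

The results have limits.  The worst-case factor is large in practice,
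being about $20$ for a year of half-hourly periods.
Theorems~\ref{thm:dimension}(ii) and~\ref{thm:horizon} show how it
falls when the optimal level is predictable or the horizon is short,
but we have made no numerical study.  The constants in our upper and
lower bounds differ.  For operation within the original capacity, the
best guaranteed fraction of the profit is determined only up to a
factor of order $\log\log T$.  Market impact may be random only
through a common martingale factor.  Finally, we have not treated
round-trip losses.  Example~\ref{ex:spread} shows that the exact
comparison fails in the presence of a spread, and it would be useful
to know what can be guaranteed against a competitor whose spread is
slightly wider.

\begin{thebibliography}{99}

\bibitem{BJL} A.~Bar-Noy, M.~P. Johnson and O.~Liu.  Peak shaving
  through resource buffering.  In \emph{Approximation and Online
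  Algorithms (WAOA 2008)}, LNCS 5426, 147--159, Springer, 2009.

\bibitem{CCG} S.~Cetin, Y.~Chen and D.~A. Goldberg.  Online stochastic
  packing and combinatorial allocation with general correlations.
  arXiv:2508.13458.

\bibitem{CG} Y.~Chen and D.~A. Goldberg.  Polynomial time algorithm
  for optimal stopping with fixed accuracy.  arXiv:1807.02227.

\bibitem{CRZ} L.~Chisci, J.~A. Rossiter and G.~Zappa.  Systems with
  persistent disturbances: predictive control with restricted
  constraints.  \emph{Automatica} 37, 1019--1028, 2001.

\bibitem{CFGZ} J.~Cruise, L.~Flatley, R.~Gibbens and S.~Zachary.
  Optimal control of storage incorporating market impact and with
  energy applications.  arXiv:1406.3653.

\bibitem{EFKT} R.~El-Yaniv, A.~Fiat, R.~M. Karp and G.~Turpin.
  Optimal search and one-way trading online algorithms.
  \emph{Algorithmica} 30, 101--139, 2001.

\bibitem{GWTCL} L.~Gan, A.~Wierman, U.~Topcu, N.~Chen and S.~H. Low.
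  Real-time deferrable load control: handling the uncertainties of
  renewable generation.  In \emph{Proc.\ ACM e-Energy}, 2013.

\bibitem{HS} P.~Hartman and G.~Stampacchia.  On some non-linear
  elliptic differential-functional equations.  \emph{Acta Mathematica}
  115, 271--310, 1966.

\bibitem{LMS} G.~Lai, F.~Margot and N.~Secomandi.  An approximate
  dynamic programming approach to benchmark practice-based heuristics
  for natural gas storage valuation.  \emph{Operations Research} 58,
  564--582, 2010.

\bibitem{LHQLW} Y.~Lin, Y.~Hu, G.~Qu, T.~Li and A.~Wierman.
  Bounded-regret MPC via perturbation analysis: prediction error,
  constraints, and nonlinearity.  In \emph{Advances in Neural
  Information Processing Systems} 35, 2022.

\bibitem{PG} W.~B. Powell and S.~Ghadimi.  The parametric cost
  function approximation: a new approach for multistage stochastic
  programming.  arXiv:2201.00258.

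\bibitem{QCYR} J.~Qin, Y.~Chow, J.~Yang and R.~Rajagopal.  Online
  modified greedy algorithm for storage control under uncertainty.
  arXiv:1405.7789.

\bibitem{Sec} N.~Secomandi.  Merchant commodity storage practice
  revisited.  \emph{Operations Research} 63, 1131--1143, 2015.

\bibitem{Sim} H.~A. Simon.  Dynamic programming under uncertainty with
  a quadratic criterion function.  \emph{Econometrica} 24, 74--81,
  1956.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan.  Amortized efficiency of
  list update and paging rules.  \emph{Communications of the ACM} 28,
  202--208, 1985.

\bibitem{The} H.~Theil.  A note on certainty equivalence in dynamic
  planning.  \emph{Econometrica} 25, 346--349, 1957.

\bibitem{WWQ} O.~Q. Wu, D.~D. Wang and Z.~Qin.  Seasonal energy
  storage operations with limited flexibility: the price-adjusted
  rolling intrinsic policy.  \emph{Manufacturing \& Service Operations
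  Management} 14, 455--471, 2012.

\bibitem{ZJ} J.~Zhang and P.~Jaillet.  Efficient online mirror descent
  stochastic approximation for multi-stage stochastic programming.
  arXiv:2506.15392.

\end{thebibliography}

\end{document}
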